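\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{{\bm A}}
\newcommand{\bF}{{\bm F}}
\newcommand{\ba}{{\bm a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\FPV}{\mathcal{F}_{\rm PV}}
\newcommand{\LPV}{\mathscr{L}_{\rm PV}}
\newcommand{\Hdiv}{\dot H^1_{\rm div}}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\trs}{\tr_{\C^4}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of Dirac's vacuum]{A short construction of the
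Pauli-Villars-regulated Dirac vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravejat, Hainzl, Lewin and S\'er\'e defined the Pauli-Villars energy of
Dirac's vacuum for all static electromagnetic fields of finite energy, and
solved the resulting nonlinear Maxwell equations for small sources. We give a
short, self-contained proof of their four theorems, with the same hypotheses
and the same uniformity in the ultraviolet cut-off. A chiral rotation reduces
the Pauli-Villars cancellations to Taylor's formula, and the fourth order term
is controlled by one subtraction at zero momentum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Static charges $\rho_{\rm ext}$ and currents $j_{\rm ext}$ generate, in
Maxwell's theory, a four-potential $\bA=(V,A)$ which depends linearly on them.
Linearity is lost in Dirac's theory. The potential displaces the electrons
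which fill the negative energy states, and these act as additional
sources~\cite{HE,Schwinger}. In Coulomb gauge, and with $e$ the elementary
charge, one is led to
\begin{equation}\label{eq:Maxwell}
\begin{cases}
-\Delta V=4\pi e\,(\rho_{e\bA}+\rho_{\rm ext}),\\
-\Delta A=4\pi e\,(j_{e\bA}+j_{\rm ext}),\\
\dv A=0,
\end{cases}
\end{equation}
where $(\rho_\bA,-j_\bA)$ is the derivative of the energy of the vacuum with
respect to $\bA$. This energy diverges at high momenta. The method of Pauli and
Villars~\cite{PV} makes it finite without breaking gauge invariance.

Gravejat, Hainzl, Lewin and S\'er\'e~\cite{GHLS} proved that, for small
sources, the regulated Lagrangian action has a unique local saddle point, which
solves~\eqref{eq:Maxwell} (Theorem~\ref{thm:main} below). Nearly all the work
lies in defining the regulated energy for fields in $L^2$ and in computing its
derivative (Theorems~\ref{thm:def} and~\ref{thm:diff}). Our purpose is to prove
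all these statements more simply. No result of~\cite{GHLS} is used.

We keep the starting point of~\cite{GHLS}, a resolvent expansion whose sixth
order remainder is bounded in trace norm. There, each low order term is then
expanded in Dirac matrices and estimated separately, first for the energy and
again for the densities. Three observations replace these computations.

\begin{enumerate}
\item After a chiral rotation, the three masses correspond to three values of a
parameter $t$ in which the spin traces are even. The Pauli-Villars sum is then
an integral of a fourth derivative in $t$. At every order, it thus supplies four
more resolvents (Lemma~\ref{lem:PV}).
\item With these resolvents, every term has an integrable kernel in momentum
space (Lemma~\ref{lem:chain}). This one bound gives both the convergence of the
loop integrals and the existence of the densities.
\item The kernel of the fourth order term is Lipschitz in the external momenta,
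and at zero momentum it is the integral of a derivative. The estimate by the
field energy follows from Sobolev's inequality, without evaluating any spin
trace (Lemma~\ref{lem:four}).
\end{enumerate}
The saddle point is finally obtained from the contraction principle.

Several ingredients are classical. Chiral rotations of the mass term are
familiar in field theory, see for instance~\cite{FGSW}. The vanishing of the
regulated four-photon amplitude at zero momentum goes back to Karplus and
Neuman~\cite{KN}, and we derive it from Ward's identity~\cite{Ward}. The
possibility of an argument by gauge invariance at this order is mentioned
in~\cite{GHLS}, where an explicit calculation is preferred. The odd orders vanish
by Furry's theorem~\cite{Furry}, and the second order is the textbook calculation
with a Feynman parameter~\cite[Sec.~7.5]{PS}. Our differentiation of the
remainder is modelled on renormalized determinants~\cite{Seiler,Simon,Fry}.

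The mathematical study of the polarized vacuum began with the electrostatic
model of Chaix and Iracane~\cite{CI}, for which Hainzl, Lewin and
S\'er\'e~\cite{HLS} already combined pointwise bounds in momentum space with a
fixed point argument. The energy of~\cite{GHLS} was later studied for slowly
varying magnetic fields~\cite{GLS}, and its construction was carried over to
positive temperature in~\cite{Mor,BM}, along the lines of the original proof. We
know of no other proof of the theorems below.

\section{Main results}

\subsection{Dirac operators and their resolvents}

Let $p=-i\nabla$ and let
$\alpha_k=\left(\begin{smallmatrix}0&\sigma_k\\ \sigma_k&0\end{smallmatrix}\right)$,
$\beta=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ be the Dirac
matrices. On $L^2(\R^3,\C^4)$ we consider
$$D_{m,\bA}:=\alpha\cdot p+m\beta+W,\qquad W:=V-\alpha\cdot A.$$
The potential belongs to $X:=\{\bA\in L^6(\R^3,\R^4):\nabla\bA\in L^2\}$, with
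norm $\|\bA\|_X=\|\nabla\bA\|_{L^2}$. We write $X_\C$ for the complexification
of $X$, $\cD$ for the dense subspace $C^\infty_c(\R^3,\R^4)$, and $\Hdiv$ for
the closed subspace where $\dv A=0$. On $\Hdiv$ we have
$\|\bA\|_X=\|\bF\|_{L^2}$, where $\bF=(E,B)=(-\nabla V,\curl A)$.

Throughout the paper, masses and coefficients are fixed such that
\begin{equation}\label{eq:PV}
0<m_0<m_1<m_2,\qquad c_0=1,\qquad \sum_{j=0}^2c_j=\sum_{j=0}^2c_jm_j^2=0.
\end{equation}
The letter $C$ denotes universal constants, whereas the constant implied by
$\lesssim$ may depend on the masses. The Fourier transform is unitary, and
$|w|$ is the operator norm of a matrix $w$. For $\omega\in\R$ we set
\begin{gather*}
\mu_j:=(\omega^2+m_j^2)^{1/2},\qquad g_j:=(p^2+\mu_j^2)^{-1/2},\qquad
\mu:=\mu_0,\qquad g:=g_0,\\
G_j:=(\alpha\cdot p+m_j\beta+i\omega)^{-1}
=g_j^2\,(\alpha\cdot p+m_j\beta-i\omega),\qquad Z_j:=WG_j.
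\end{gather*}
As a function of $(\omega,p)\in\R^4$, the matrix $G_j$ has norm $g_j$. We recall
the Kato-Seiler-Simon inequality in the Schatten class
$\gS_q$~\cite[Thm.~4.1]{Simon},
\begin{equation}\label{eq:KSS}
\|f(x)h(p)\|_{\gS_q}\le(2\pi)^{-3/q}\|f\|_{L^q}\|h\|_{L^q},\qquad 2\le q<\infty.
\end{equation}
Together with Sobolev's inequality, it gives
\begin{equation}\label{eq:Z}
\|Z_j\|\le\|Z_j\|_{\gS_6}\le C\mu_j^{-1/2}\|\bA\|_X,\qquad \bA\in X_\C.
\end{equation}
We fix a universal $\eta>0$ such that $\|Z_j\|\le1/2$ whenever
$\|\bA\|_X\le3\eta\sqrt{m_0}$. Let $\cH$ be the set of $\bA\in X$ for which none
of the three operators $D_{m_j,\bA}$ has the eigenvalue $0$.

\begin{lemma}[Resolvents]\label{lem:res}
For $\bA\in X$, the operator $D_{m_j,\bA}$ is self-adjoint on $H^1$, and
$$G_{j,\bA}:=(D_{m_j,\bA}+i\omega)^{-1}=G_j(1+Z_j)^{-1},\qquad\omega\ne0.$$
Every point of $\cH$ has a neighborhood in $X_\C$ on which $(1+Z_j)^{-1}$ exists
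and is bounded uniformly in $\omega\in\R$. The set $\cH$ is open and contains
the ball $\|\bA\|_X\le3\eta\sqrt{m_0}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Z}, $W$ is relatively compact, whence self-adjointness. Since
$D_{m_j,\bA}+i\omega=(1+Z_j)(D_{m_j,0}+i\omega)$, the Fredholm alternative shows
that $1+Z_j$ is invertible unless $\omega=0$ and $0$ is an eigenvalue. Moreover
$Z_j$ is norm continuous in $\omega$ and vanishes at infinity. So the inverse is
bounded in $\omega$ when $\bA\in\cH$, and by~\eqref{eq:Z} this persists under
small complex perturbations.
\end{proof}

\subsection{The regulated energy of the vacuum}

\subsubsection{Definition}
Filling the negative spectrum of $D_{m,\bA}$ formally costs the energy
$-\frac12\tr|D_{m,\bA}|$. Subtracting the value at $\bA=0$ and combining the
three masses leads to the operator, defined on $H^1$,
$$T_\bA:=\frac12\sum_jc_j\big(|D_{m_j,0}|-|D_{m_j,\bA}|\big).$$
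We denote by $\trs$ the partial trace over the spin. The four theorems of this
section are Theorems~2.1--2.4 of~\cite{GHLS}.

\begin{theorem}[Definition of the energy]\label{thm:def}
$(i)$ If $\bA\in L^1\cap\Hdiv$, then $\trs T_\bA$ is trace-class, and we can set
$\FPV(\bA):=\tr(\trs T_\bA)$.

\noindent$(ii)$ $\FPV$ has a unique continuous extension to $\Hdiv$.

\noindent$(iii)$ We have $\FPV(\bA)=\cF_2(\bF)+\cR(\bA)$, where $\cR$ is
continuous and, for a universal constant $K$,
\begin{equation}\label{eq:R}
|\cR(\bA)|\le K\sum_j|c_j|\bigg(\frac{\|\bA\|_X^4}{m_j}
+\frac{\|\bA\|_X^6}{m_j^2}\bigg).
\end{equation}

\noindent$(iv)$ $\cF_2$ is the bounded quadratic form
\begin{gather}
\cF_2(\bF)=\frac1{8\pi}\int_{\R^3}M(k)\big(|\widehat B(k)|^2
-|\widehat E(k)|^2\big)\,dk,\label{eq:F2}\\
M(k):=-\frac2\pi\sum_jc_j\int_0^1u(1-u)\log\big(m_j^2+u(1-u)|k|^2\big)\,du.\notag
\end{gather}
With $\log\Lambda^2:=-\sum_jc_j\log m_j^2$, we have
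$0<M(k)\le M(0)=\frac{2\log\Lambda}{3\pi}$.
\end{theorem}

The form $\cF_2$ is called non-negative in~\cite{GHLS}. In view
of~\eqref{eq:F2}, this has to be read as the positivity of $M$.

\subsubsection{Differentiability}
The state of the regulated vacuum is
$$Q_\bA:=\sum_jc_j\,\mathbf 1_{(-\infty,0)}(D_{m_j,\bA}).$$

\begin{theorem}[Derivatives of the energy]\label{thm:diff}
Let $\bA\in\cH\cap\Hdiv$.

\noindent$(i)$ $\FPV$ is $C^\infty$ near $\bA$.

\noindent$(ii)$ The operators $\trs Q_\bA$ and $\trs(\alpha Q_\bA)$ are locally
trace-class. Their densities $\rho_\bA$ and $j_\bA$ belong to
$L^1_{\rm loc}\cap\dot H^{-1}$, we have $\dv j_\bA=0$, and
\begin{equation}\label{eq:dF}
{\rm d}\FPV(\bA)[\ba]=\int_{\R^3}\rho_\bA v-j_\bA\cdot a
\end{equation}
for all $\ba=(v,a)\in\Hdiv$, in the duality between $\dot H^{-1}$ and $\dot H^1$.

\noindent$(iii)$ If $\|\bA\|_X\le\eta\sqrt{m_0}$, then
\begin{equation}\label{eq:Hess}
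\bigg\|{\rm d}^2\FPV(\bA)-\frac1{4\pi}\begin{pmatrix}-M&0\\0&M\end{pmatrix}\bigg\|
=\|{\rm d}^2\cR(\bA)\|\le2K\sum_j\frac{|c_j|}{m_j}\,\|\bA\|_X^2.
\end{equation}
\end{theorem}

We have added the conservation law $\dv j_\bA=0$ to the statement, because it
rules out a Lagrange multiplier for the gauge condition in~\eqref{eq:Maxwell}.

\subsection{The nonlinear Maxwell equations}

Let $0<e\le\bar e$. For sources such that
$\bA_{\rm ext}:=e\,(\rho_{\rm ext},j_{\rm ext})*|x|^{-1}\in\Hdiv$, the
Lagrangian action on $\Hdiv$ is
$$\LPV(\bA):=\frac1{8\pi}\int_{\R^3}\big(|E|^2-|B|^2\big)
-e\int_{\R^3}\big(\rho_{\rm ext}V-j_{\rm ext}\cdot A\big)-\FPV(e\bA).$$
Let $U_s\subset\Hdiv$ be the product of the two open balls
$e\|\nabla V\|_{L^2}<s\sqrt{m_0}$ and $e\|\curl A\|_{L^2}<s\sqrt{m_0}$. We call
$\bA_*=(V_*,A_*)\in U_s$ a \emph{saddle point in $U_s$} if, with $V$ and $A$
ranging over these balls,
$$\LPV(\bA_*)=\min_V\LPV(V,A_*)=\max_A\LPV(V_*,A).$$
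As for any function of two variables, this is equivalent to
$$\LPV(\bA_*)=\min_V\,\sup_A\,\LPV(V,A)=\max_A\,\inf_V\,\LPV(V,A),$$
the outer extrema being attained at $V_*$ and $A_*$.

\begin{theorem}[Stability of the free vacuum]\label{thm:free}
There is an $r>0$, depending only on $\bar e$ and on
$\kappa:=\sum_j|c_j|m_0/m_j$, such that $0$ is the unique saddle point in $U_r$
when $\bA_{\rm ext}=0$.
\end{theorem}

\begin{theorem}[Solutions for small sources]\label{thm:main}
With the same $r$, assume that $e\|\bA_{\rm ext}\|_X<r\sqrt{m_0}/9$.

\noindent$(i)$ $\LPV$ has a unique saddle point $\bA_*$ in $U_{r/3}$.

\noindent$(ii)$ $\bA_*$ solves~\eqref{eq:Maxwell}, where $\rho_{e\bA_*}$ and
$j_{e\bA_*}$ are the charge and current densities of $Q_{e\bA_*}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:free} and~\ref{thm:main}]
Take $r:=\min\{\eta/2,(64\pi K\kappa\bar e^2)^{-1/2}\}$. The closed ball
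$\mathcal B:=\{\bA\in\Hdiv:e\|\bA\|_X\le2r\sqrt{m_0}\}$ contains $U_r$. Let
$S(V,A):=(V,-A)$, and let $N$ be the gradient of $\bA\mapsto4\pi\cR(e\bA)$ in the
Hilbert space $\Hdiv$. By~\eqref{eq:R}--\eqref{eq:Hess} we have, on $\mathcal B$,
\begin{gather*}
4\pi\nabla\LPV(\bA)=S(1+e^2M)\bA-S\bA_{\rm ext}-N(\bA),\\
N(0)=0,\qquad\|{\rm d}N\|\le32\pi K\kappa\bar e^2r^2\le1/2.
\end{gather*}
The critical points in $\mathcal B$ are therefore the fixed points of
$$\bA\mapsto(1+e^2M)^{-1}\big(\bA_{\rm ext}+SN(\bA)\big).$$
Since $M\ge0$, this map is $1/2$-Lipschitz and sends $\mathcal B$ into itself.
It has a unique fixed point $\bA_*$, and $\|\bA_*\|_X\le2\|\bA_{\rm ext}\|_X$.
Hence $\bA_*\in U_{r/3}$, and $\bA_*=0$ in the absence of sources.

On $\mathcal B$, the Hessian of $4\pi\LPV$ is at least $1/2$ in $V$ and at most
$-1/2$ in $A$. For $s\le r$, the saddle points in the open set $U_s$ are thus
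exactly its critical points. This proves Theorem~\ref{thm:free} and $(i)$.

By~\eqref{eq:dF}, criticality in $V$ is the first equation
of~\eqref{eq:Maxwell}. Criticality in $A$ says that
$-\Delta A_*-4\pi e(j_{e\bA_*}+j_{\rm ext})\in\dot H^{-1}$ annihilates all
divergence-free fields. Being itself divergence-free, it vanishes.
\end{proof}

It remains to prove Theorems~\ref{thm:def} and~\ref{thm:diff}. We shall define
and differentiate $\FPV$ on the whole of $X$.

\section{The regulated energy of an integrable potential}\label{sec:trace}

Integrals over $\omega\in\R$ are understood as limits of integrals over
symmetric intervals. We have
$$|x|=\frac1\pi\int_\R\Big(1-\frac{i\omega}{x+i\omega}\Big)d\omega,\qquad
\sign x=\frac1\pi\int_\R\frac{d\omega}{x+i\omega}\quad(x\neq0),$$
and the truncated integrals are bounded by $|x|$ and $1$ respectively. By the
spectral theorem and $\sum_jc_j=0$,
\begin{equation}\label{eq:TQ}
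T_\bA=\frac1{2\pi}\int_\R i\omega\sum_jc_j(G_{j,\bA}-G_j)\,d\omega,\qquad
Q_\bA=-\frac1{2\pi}\int_\R\sum_jc_jG_{j,\bA}\,d\omega,
\end{equation}
strongly on $H^1$, for $\bA\in X$ and $\bA\in\cH$ respectively. In both formulas
we shall insert
\begin{equation}\label{eq:exp}
\sum_jc_jG_{j,\bA}=\sum_{n=0}^{\ell-1}(-1)^nR_n
+(-1)^\ell\sum_jc_jG_{j,\bA}Z_j^\ell,\qquad R_n:=\sum_jc_jG_j(WG_j)^n.
\end{equation}

\subsection{The Pauli-Villars cancellations}

For a $C^2$ function $\phi$, Taylor's formula at $m_0^2$ and~\eqref{eq:PV} give
\begin{equation}\label{eq:tent}
\sum_jc_j\phi(m_j^2)=\int_{m_0^2}^{m_2^2}\phi''(s)\lambda(s)\,ds,\qquad
\lambda(s):=\sum_jc_j(m_j^2-s)_+ .
\end{equation}
Here $\lambda\ge0$: it equals $s-m_0^2$ up to $m_1^2$, then decreases linearly
to~$0$. The next lemma is the counterpart of~\eqref{eq:tent} for products of
Dirac resolvents. Let $\cV$ be the complex span of
$1,\alpha_1,\alpha_2,\alpha_3$, in which $W$ and $\hW$ take their values. We
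often omit the variable $\omega$.

\begin{lemma}[Four additional resolvents]\label{lem:PV}
Let $0\le n\le5$. For $w_i\in\cV$ and $p_i\in\R^3$,
\begin{equation}\label{eq:gain}
\bigg|\sum_jc_j\trs\prod_{i=0}^nw_iG_j(p_i)\bigg|
\lesssim\sum_{l=0}^ng(p_l)^4\,\prod_{i=0}^n|w_i|\,g(p_i).
\end{equation}
For $\bA\in X$, $\trs R_n$ is an integral, against a finite signed measure
independent of $\omega$ and $\bA$, of operators $\trs(h_0Wh_1\cdots Wh_n)$. The
$h_i$ are Fourier multipliers such that $|h_i|\le g^{1+b_i}$, for some integers
$b_i\ge0$ of sum~$4$.
\end{lemma}

\begin{proof}
The matrix $\gamma_5=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
commutes with $\cV$ and anticommutes with $\beta$. Hence $\beta':=i\gamma_5\beta$
is a Hermitian involution which anticommutes with $\beta$ and the $\alpha_k$, and
\begin{equation}\label{eq:chiral}
e^{i\vartheta\gamma_5/2}\,\beta\,e^{-i\vartheta\gamma_5/2}
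=\beta\cos\vartheta+\beta'\sin\vartheta.
\end{equation}
For $t\in\R$, put
$$G^t:=(\alpha\cdot p+m_0\beta+t\beta'+i\omega)^{-1},\qquad
f(t):=\trs\prod_{i=0}^nw_iG^t(p_i).$$
By~\eqref{eq:chiral}, we may replace $m_0\beta+t\beta'$ by
$(m_0^2+t^2)^{1/2}\beta$ without changing $f(t)$. So $f$ is even, and the sum
in~\eqref{eq:gain} is $\sum_jc_jf(t_j)$ with $t_j:=(m_j^2-m_0^2)^{1/2}$. Since
$\sum_jc_j=\sum_jc_jt_j^2=0$, Taylor's formula reduces to
$$\sum_jc_jf(t_j)=\frac16\sum_jc_j\int_0^{t_j}(t_j-t)^3f^{(4)}(t)\,dt.$$
Now apply Leibniz' rule, using $\partial_t^bG^t=(-1)^bb!\,G^t(\beta'G^t)^b$ and
$|G^t|\le g$. As $\prod_ig(p_i)^{b_i}\le\sum_lg(p_l)^4$, we
obtain~\eqref{eq:gain}. The same argument applies to the operator
$f(t)=\trs\big(G^t(WG^t)^n\big)$, because $\trs$ is invariant under conjugation
by a constant matrix.
\end{proof}

\subsection{The trace-class property}

Let $Y:=\{\bA\in X\cap L^1:\dv A\in L^1\}$, with its natural norm. This space
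contains $L^1\cap\Hdiv$ and embeds in $L^q$ for $1\le q\le6$. Truncation and
mollification show that $\cD$ is dense in it.

\begin{prop}\label{prop:trace}
For $\bA\in Y$, the operator $\trs T_\bA$ is trace-class, and
\begin{equation}\label{eq:sum}
\tr(\trs T_\bA)=\sum_{n=1}^5\cF_n(\bA)+\cR_6(\bA),
\end{equation}
where
$$\cF_n:=\frac{(-1)^n}{2\pi}\tr\int_\R i\omega\trs R_n\,d\omega,\qquad
\cR_6:=\frac1{2\pi}\sum_jc_j\int_\R\tr\big(i\omega G_{j,\bA}Z_j^6\big)\,d\omega.$$
Each $\cF_n$ is a continuous homogeneous polynomial of degree $n$ on $Y$.
\end{prop}

\begin{proof}
We use~\eqref{eq:TQ} and~\eqref{eq:exp} with $\ell=6$. Since
$\|\omega G_{j,\bA}\|\le1$, \eqref{eq:Z} gives the integrable bound
\begin{equation}\label{eq:six}
\|i\omega G_{j,\bA}Z_j^6\|_{\gS_1}\le C\mu_j^{-3}\|\bA\|_X^6.
\end{equation}
It is then enough to show that the part of $\trs R_n$ which is odd in $\omega$
has trace norm $\lesssim\mu^{-3}\|\bA\|_Y^n$, for $1\le n\le5$.

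By~\eqref{eq:KSS}, the operators $gWg$, $g^2W$, $Wg^2$ have $\gS_2$-norms
$\lesssim\|\bA\|_Y$ (for the first one, put $|W|^{1/2}$ on each side), and
$\|Wg\|_{\gS_4}\lesssim\|\bA\|_Y$. Consider a product $h_0Wh_1\cdots Wh_n$ from
Lemma~\ref{lem:PV}, and recall that $g\le\mu^{-1}$. Up to bounded multipliers
placed outside the parentheses, it is
\begin{align*}
&(gWg)(Wg)\cdots(Wg)&&\text{if }n\ge3,\\
&(g^2W)(gWg),\quad(gWg)(gWg)\quad\text{or}\quad(gWg)(Wg^2)&&\text{if }n=2.
\end{align*}
The product of the norms of these multipliers is at most $\mu^{-4}$ in the first
case and $\mu^{-3}$ in the second. H\"older's inequality settles all $n\ge2$.

For $n=1$, the odd part of $\trs R_1$ is
$4i\omega\sum_jc_j\,g_j^2(p\cdot A+A\cdot p)g_j^2$. By~\eqref{eq:tent}, it is an
integral over $s\in[m_0^2,m_2^2]$ of the operators
$$\omega\,(p^2+\omega^2+s)^{-a}(p\cdot A+A\cdot p)(p^2+\omega^2+s)^{-b},
\qquad a+b=4,\quad a,b\ge1.$$
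We move $p$ to a side where the exponent is at least $2$, by means of
$p\cdot A+A\cdot p=2p\cdot A+i\dv A=2A\cdot p-i\dv A$. The inequality
$\|h(p)f(x)\tilde h(p)\|_{\gS_1}\le\|h\|_{L^2}\|f\|_{L^1}\|\tilde h\|_{L^2}$,
which follows from~\eqref{eq:KSS}, then bounds the trace norm by
$C|\omega|(\mu^{-4}\|A\|_{L^1}+\mu^{-5}\|\dv A\|_{L^1})$.
\end{proof}

\section{Estimates in the energy space}\label{sec:energy}

We now study the terms of~\eqref{eq:sum} in the norm of $X$. Until
Section~\ref{sec:six}, all potentials belong to $\cD$.

\subsection{Loop integrals}

\begin{lemma}[Integrability in momentum space]\label{lem:chain}
For $0\le n\le4$ and $\bA_1,\dots,\bA_n\in\cD$,
$$\int\sum_{l=0}^ng(p_l)^4\prod_{i=0}^ng(p_i)\prod_{i=1}^n|\hW_i(p_{i-1}-p_i)|
\,dp_0\cdots dp_n\lesssim\mu^{-2}\prod_{i=1}^n\|\bA_i\|_X.$$
\end{lemma}

\begin{proof}
Uniformly in $p$ and $\omega$,
$$\int|\hW(p-q)|\,g(q)\,dq\le C\|\bA\|_X
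\bigg(\int\frac{g(q)^2}{|p-q|^2}\,dq\bigg)^{1/2}\lesssim\|\bA\|_X,$$
since $|k|^{-2}\in L^1+L^2$ and $g^2$ is bounded in $L^\infty\cap L^2$. In the
term of index $l$, use this to integrate successively over $p_0,\dots,p_{l-1}$
and over $p_n,\dots,p_{l+1}$. What remains is $\int g(p_l)^5dp_l=C\mu^{-2}$.
\end{proof}

For $1\le n\le5$, and with the convention $p_0=p_n$, define
$$L_n(\bA_1,\dots,\bA_n):=\frac1{(2\pi)^{1+3n/2}}\int\sum_jc_j\trs
\prod_{i=1}^n\hW_i(p_{i-1}-p_i)G_j(p_i)\,d\omega\,dp_1\cdots dp_n.$$
This integral converges absolutely, by~\eqref{eq:gain}, Lemma~\ref{lem:chain} and
the boundedness of $\hW_1$. It is invariant under cyclic permutations of its
arguments. We claim that
\begin{equation}\label{eq:loop}
\cF_n(\bA)=\frac{(-1)^n}nL_n(\bA,\dots,\bA),\qquad
{\rm d}\cF_n(\bA)[\ba]=(-1)^nL_n(\ba,\bA,\dots,\bA).
\end{equation}
Indeed, the trace of a trace-class operator on $L^2(\R^3)$ with a continuous
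kernel is the integral of this kernel over the diagonal~\cite{Brislawn}. We apply
this in momentum space to the odd part of $\trs R_n$. It shows that $(-1)^n\cF_n$
is given by the integral $L_n(\bA,\dots,\bA)$, with $G_j(p_n)$ replaced by
$i\omega G_j(p_n)^2=-\omega\partial_\omega G_j(p_n)$. Convergence is still
absolute, by~\eqref{eq:gain} and $|\omega|g\le1$. Averaging over cyclic
permutations of the $p_i$, we get $-\frac\omega n\partial_\omega$ applied to the
whole integrand of $L_n$. An integration by parts at fixed momenta gives the
first formula in~\eqref{eq:loop}, and cyclicity gives the second.

In the variables $k_i=p_{i-1}-p_i$ and $q_i=k_1+\dots+k_i$, we have for $n\ge2$
\begin{gather}
\cF_n(\bA)=\frac{(-1)^n}{n(2\pi)^{1+3n/2}}\int_{q_n=0}
\Gamma_{\bm k}\big(\hW(k_1),\dots,\hW(k_n)\big)\,dk_1\cdots dk_{n-1},
\label{eq:Gamma}\\
\Gamma_{\bm k}(w_1,\dots,w_n):=\int_{\R^4}\sum_jc_j\trs
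\prod_{i=1}^nw_iG_j(p-q_i)\,d\omega\,dp.\notag
\end{gather}
By~\eqref{eq:gain}, the last integral converges absolutely for every
$\bm k=(k_1,\dots,k_n)$.

\subsection{The odd orders}

\begin{lemma}[Furry's theorem]\label{lem:odd}
$\cF_1=\cF_3=\cF_5=0$ on $\cD$.
\end{lemma}

\begin{proof}
The map $w\mapsto(\beta\alpha_2)w^{T}(\beta\alpha_2)^{-1}$ on $4\times4$ matrices
preserves traces and reverses products. It fixes $\cV$ pointwise and sends
$\beta$ to $-\beta$, hence $G_j(\omega,p)$ to $-G_j(-\omega,-p)$. Apply it in
$L_n(\bA,\dots,\bA)$ and change $(\omega,p_i)$ into $(-\omega,-p_{n+1-i})$. The
integral is reproduced with the factor $(-1)^n$.
\end{proof}

\subsection{The second order term}

\begin{lemma}\label{lem:two}
On $\cD$, the term $\cF_2$ is given by~\eqref{eq:F2}. Moreover
$0<M\le M(0)=2\log\Lambda/(3\pi)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tent} and $\int_{\R^4}6(|P|^2+s)^{-4}dP=\pi^2s^{-2}$, we have for
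$t\ge0$
\begin{equation}\label{eq:Phi}
\Phi(t):=-\sum_jc_j\log(m_j^2+t)
=\int_{m_0^2}^{m_2^2}\frac{\lambda(s)\,ds}{(s+t)^2}
=\frac1{\pi^2}\int_{\R^4}\sum_j\frac{c_j\,dP}{(|P|^2+m_j^2+t)^2}.
\end{equation}
Thus $\Phi$ is positive and decreasing, with $\Phi(0)=\log\Lambda^2$. Writing
$\theta=u(1-u)$, we have $M(k)=\frac2\pi\int_0^1\theta\,\Phi(\theta|k|^2)\,du$,
and the bounds on $M$ follow.

Next we compute $\Gamma_{(k,-k)}(w,w^*)$ for $w=\hW(k)=v-\alpha\cdot a$.
Feynman's formula reads
$$g_j(p-k)^2g_j(p)^2=\int_0^1\frac{du}{(|P|^2+\delta_j)^2},\qquad
P:=(\omega,p-uk),\quad\delta_j:=m_j^2+\theta|k|^2.$$
Up to terms odd in $\omega$, the numerator of $\frac14\trs(wG_j(p-k)w^*G_j(p))$ is
$$\big(p\cdot(p-k)+m_j^2\big)\big(|v|^2-|a|^2\big)-\omega^2\big(|v|^2+|a|^2\big)
+2\operatorname{Re}\big[(a\cdot(p-k))(\bar a\cdot p)\big].$$
After summation over $j$, the integrand is bounded and $O(|P|^{-6})$ uniformly in
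$u$, by~\eqref{eq:tent}. We may therefore integrate first in $P$, and replace the
numerator by its average over spheres. Terms linear in $P$ drop out and the
matrix $P\otimes P$ becomes $|P|^2/4$, which leaves
$$\big(|v|^2-|a|^2\big)\Big(\frac{|P|^2}2+\delta_j\Big)
+2\theta\big(|k\times a|^2-|k|^2|v|^2\big).$$
The first term does not contribute, since
$$\sum_jc_j\frac{|P|^2/2+\delta_j}{(|P|^2+\delta_j)^2}
=\frac14\dv_P\sum_j\frac{c_jP}{|P|^2+\delta_j}$$
and the vector field is $O(|P|^{-5})$. By~\eqref{eq:Phi}, the second term gives
$$\Gamma_{(k,-k)}(w,w^*)
=4\pi^3M(k)\big(|\widehat B(k)|^2-|\widehat E(k)|^2\big).$$
The prefactor in~\eqref{eq:Gamma} is $1/(32\pi^4)$, and we obtain~\eqref{eq:F2}.
\end{proof}

\subsection{The fourth order term}

\begin{lemma}\label{lem:four}
On $\cD$, we have $|\cF_4(\bA)|\le C\sum_j|c_j|m_j^{-1}\|\bA\|_X^4$.
\end{lemma}

\begin{proof}
Let $w=v-\alpha\cdot a$ be a constant matrix, and
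$\partial_w:=-iv\,\partial_\omega-a\cdot\nabla_p$. Then
$\partial_wG_j=-G_jwG_j$, so that
$$\sum_jc_j\trs(wG_j)^4=-\frac13\,\partial_w\sum_jc_j\trs(wG_j)^3.$$
The sum on the right is $O(g^7)$ by~\eqref{eq:gain}. Integrating over $\R^4$, we
find $\Gamma_0(w,w,w,w)=0$. If $\Gamma_{\bm k}$ is replaced by $\Gamma_0$
in~\eqref{eq:Gamma}, the result is a multiple of
$\int\Gamma_0(W(x),\dots,W(x))\,dx=0$. We may thus replace $\Gamma_{\bm k}$ by
$\Gamma_{\bm k}-\Gamma_0$.

This difference converges for each mass separately. Indeed,
$$\bigg|\frac d{dt}\prod_{i=1}^4w_iG_j(p-tq_i)\bigg|
\le\sum_{l=1}^4|q_l|\,g_j(p-tq_l)\prod_{i=1}^4|w_i|\,g_j(p-tq_i).$$
By H\"older's inequality, the integral of a product of five translates of $g_j$
is at most $\int_{\R^4}g_j^5=C/m_j$. Integrating also over $t\in[0,1]$, we get
$$\big|(\Gamma_{\bm k}-\Gamma_0)(w_1,\dots,w_4)\big|
\le C\sum_j\frac{|c_j|}{m_j}\,\sum_{l=1}^4|k_l|\,\prod_{i=1}^4|w_i|.$$
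Finally, define $\psi$ by $\widehat\psi=|\hW|$, so that
$\|\nabla\psi\|_{L^2}\le C\|\bA\|_X$. Then
\begin{align*}
\int_{q_4=0}|k_l|\prod_{i=1}^4|\hW(k_i)|\,dk_1dk_2dk_3
&=C\int_{\R^3}\psi^3\sqrt{-\Delta}\,\psi\\
&\le C\|\psi\|_{L^6}^3\|\nabla\psi\|_{L^2}\le C\|\bA\|_X^4.\qedhere
\end{align*}
\end{proof}

\subsection{The sixth order remainder}\label{sec:six}

By~\eqref{eq:six}, $\cR_6$ is defined on all of $X$.

\begin{lemma}\label{lem:six}
The functional $\cR_6$ is continuous on $X$. It is holomorphic on an open subset
of $X_\C$ which contains $\cH$ and the complex ball $\|\bA\|_X<3\eta\sqrt{m_0}$.
On $X$ and on this ball,
\begin{equation}\label{eq:R6}
|\cR_6(\bA)|\le C\sum_j|c_j|m_j^{-2}\|\bA\|_X^6.
\end{equation}
For $\bA\in\cH$, $\ba=(v,a)\in X$ and $w=v-\alpha\cdot a$, we have
\begin{equation}\label{eq:dR6}
{\rm d}\cR_6(\bA)[\ba]
=\frac1{2\pi}\sum_jc_j\int_\R\tr\big(wG_{j,\bA}Z_j^5\big)\,d\omega.
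\end{equation}
\end{lemma}

\begin{proof}
The integrand $\tr(i\omega G_j(1+Z_j)^{-1}Z_j^6)$ is holomorphic in $\bA$
wherever $1+Z_j$ is invertible. It is bounded by~\eqref{eq:six} for real $\bA$,
and by $C\mu_j^{-3}\|(1+Z_j)^{-1}\|\,\|\bA\|_X^6$ for complex $\bA$. Dominated
convergence and Lemma~\ref{lem:res} give everything except~\eqref{eq:dR6}, and
allow us to differentiate under the integral.

The map $f(Z):=(1+Z)^{-1}Z^5$ is smooth from $\{Z\in\gS_6:-1\notin\sigma(Z)\}$ to
$\gS_{6/5}$. The bilinear form $\tr({\rm d}f(Z)[H]\,H')$ is symmetric in $H$ and
$H'$. For operators of finite rank, this follows from the cyclicity of the trace
and
$$f(Z)=1-Z+Z^2-Z^3+Z^4-(1+Z)^{-1},$$
and it extends to $\gS_6$ by density. For $Z=(W+tw)G_j$ and small $t$, we deduce
that
$$\partial_t\tr\big(f(Z)\partial_\omega Z\big)
=\partial_\omega\tr\big(f(Z)\partial_tZ\big).$$
Since $\partial_\omega Z=-iZG_j$, the integrand of $\cR_6(\bA+t\ba)$ is
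$-\omega\tr(f(Z)\partial_\omega Z)$. Its derivative at $t=0$ is therefore
$-\omega\partial_\omega\tr(wG_{j,\bA}Z_j^5)$. The last trace is $O(\mu^{-3})$, and
an integration by parts gives~\eqref{eq:dR6}.
\end{proof}

\section{Proof of Theorem~\ref{thm:def}}

Statement $(i)$ is contained in Proposition~\ref{prop:trace}. By
Lemmas~\ref{lem:two} and~\ref{lem:four} and polarization, $\cF_2$ and $\cF_4$
extend from $\cD$ to continuous polynomials on $X_\C$. The bound on $\cF_4$ is
preserved up to a universal factor. We define on $X$ the continuous functionals
$$\cR:=\cF_4+\cR_6,\qquad\FPV:=\cF_2+\cR.$$
By~\eqref{eq:sum} and Lemma~\ref{lem:odd}, $\FPV(\bA)=\tr(\trs T_\bA)$ on $\cD$.
Both sides are continuous on $Y$, so the identity holds on $Y$, hence on
$L^1\cap\Hdiv$. The latter space is dense in $\Hdiv$, as it contains all
$\bA\in\Hdiv$ with $\widehat\bA\in C_c^\infty(\R^3\setminus\{0\})$. This proves
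$(ii)$. Statement $(iii)$ follows from Lemma~\ref{lem:four} and~\eqref{eq:R6},
and $(iv)$ is Lemma~\ref{lem:two}.\qed

\section{Proof of Theorem~\ref{thm:diff}}

\subsection*{Smoothness and the second derivative}
Statement $(i)$ follows from Lemma~\ref{lem:six}. On the complex ball of radius
$3\eta\sqrt{m_0}$, the function $\cR$ is holomorphic and
$|\cR(\bA)|\le C\sum_j|c_j|m_j^{-1}\|\bA\|_X^4$. For
$0<\|\bA\|_X\le\eta\sqrt{m_0}$ and $\|\ba\|_X=1$, apply Cauchy's inequality to
$z\mapsto\cR(\bA+z\ba)$ on the circle $|z|=\|\bA\|_X$. This gives $(iii)$, after
enlarging the universal constant $K$. The case $\bA=0$ follows by continuity.

\subsection*{The densities}
Let $\chi$ be real, bounded and compactly supported, and let
$\gamma\in\{1,\alpha_1,\alpha_2,\alpha_3\}$. For $\bA\in\cD$ and $0\le n\le4$, the
operator $\chi\trs(\gamma R_n)\chi$ is the integral over $p_0,\dots,p_n$ of the
rank-one operators
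\begin{equation}\label{eq:rank1}
\sum_j\frac{c_j}{(2\pi)^{3+3n/2}}
\trs\Big(\gamma G_j(p_0)\prod_{i=1}^n\hW(p_{i-1}-p_i)G_j(p_i)\Big)\,
\big|\chi e^{ip_0\cdot x}\big\rangle\big\langle\chi e^{ip_n\cdot x}\big|.
\end{equation}
By~\eqref{eq:gain} and Lemma~\ref{lem:chain},
\begin{equation}\label{eq:loc}
\|\chi\trs(\gamma R_n)\chi\|_{\gS_1}\lesssim\mu^{-2}\|\chi\|_{L^2}^2\|\bA\|_X^n.
\end{equation}
This $\gS_1$-valued polynomial thus extends continuously to $X$. The extension
is still $\chi\trs(\gamma R_n)\chi$, because $R_n$ is norm continuous on $X$. For
$\bA\in\cH$, we also have $\|\chi G_j(1+Z_j)^{-1}Z_j^5\|_{\gS_1}=O(\mu^{-3})$,
by~\eqref{eq:KSS}, \eqref{eq:Z} and Lemma~\ref{lem:res}. These bounds are
integrable in $\omega$. Formulas~\eqref{eq:TQ} and~\eqref{eq:exp} with $\ell=5$
now show that $\chi\trs(\gamma Q_\bA)\chi\in\gS_1$. In particular, $\rho_\bA$ and
$j_\bA$ are well defined in $L^1_{\rm loc}$.

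\subsection*{The first derivative}
Let $\ba=(v,a)\in\cD$, $w=v-\alpha\cdot a$, and choose $\chi=1$ on the support of
$\ba$. For $\bA\in\cD$ and $0\le n\le4$, taking traces in~\eqref{eq:rank1} and
using~\eqref{eq:loop} gives
$$\frac1{2\pi}\int_\R\tr\big(\trs(wR_n\chi)\big)\,d\omega
=L_{n+1}(\ba,\bA,\dots,\bA)=(-1)^{n+1}{\rm d}\cF_{n+1}(\bA)[\ba].$$
The two outer expressions are continuous in $\bA\in X$, by~\eqref{eq:loc} and
Section~\ref{sec:energy}, so they agree on $X$. For $\bA\in\cH$, we conclude
from~\eqref{eq:TQ}, \eqref{eq:exp} and~\eqref{eq:dR6} that
$$\int_{\R^3}\rho_\bA v-j_\bA\cdot a=\tr\big(\trs(wQ_\bA\chi)\big)
=\sum_{n=1}^5{\rm d}\cF_n(\bA)[\ba]+{\rm d}\cR_6(\bA)[\ba]
={\rm d}\FPV(\bA)[\ba].$$
The right side is a bounded linear form on $X$. Hence
$\rho_\bA,j_\bA\in\dot H^{-1}$, and~\eqref{eq:dF} holds for all $\ba\in X$.

\subsection*{Conservation of the current}
Let $\ba=(0,\nabla\varphi)$ with $\varphi\in C_c^\infty(\R^3,\R)$. From
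$D_{m,\bA+\ba}=e^{i\varphi}D_{m,\bA}e^{-i\varphi}$ we get
$T_{\bA+\ba}=e^{i\varphi}T_\bA e^{-i\varphi}+T_\ba$. Therefore
$$\FPV(\bA+\ba)=\FPV(\bA)+\FPV(\ba),$$
first for $\bA\in\cD$, then for $\bA\in X$ by continuity. In particular
$\FPV(\ba)=n\FPV(\ba/n)=O(1/n)$ for all integers $n\ge1$, so that $\FPV(\ba)=0$.
Thus $\FPV(\bA+t\ba)$ does not depend on $t$, and~\eqref{eq:dF} yields
$\int j_\bA\cdot\nabla\varphi=0$. This ends the proof of $(ii)$.\qed

\end{document}
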